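\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Off-diagonal terms in the correlations of Riemann zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Montgomery's theorem \cite{Mon} on pairs of zeros of the Riemann zeta-function, and its extension to $n$-tuples by Rudnick and Sarnak \cite{RS}, support the belief that the zeros are correlated like eigenvalues of large unitary matrices. These theorems give the leading term, for test functions whose Fourier transform, on the scale of the mean spacing, is supported in $\sum|\xi_j|<2$. We call this the Rudnick--Sarnak range.

Arithmetic lower order terms were predicted by Bogomolny and Keating \cite{BK1,BK2}. Conrey and Snaith \cite[Theorem 9]{CS} obtained all of them, for every $n$, from the Riemann Hypothesis and the ratios conjecture \cite{CFZ}. Their theorem says that $n$-tuples of zeros up to height $T$ have an explicit density $(2\pi)^{-n}R_n$, with an error $O(T^{1/2+\eps})$. The terms of $R_n$ are sorted by a number $k$ of \emph{swaps}. Those with $k=0$ are the diagonal terms. Those with $k\ge1$, the off-diagonal terms, oscillate on the scale of the mean spacing.

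Without the ratios conjecture much less is known. Rodgers \cite{Rod} proved the formula for $n=2$ in Montgomery's range, with a power saving. Expansions in inverse powers of $\log T$ for restricted test functions appear in work of Ye \cite{Ye}, and Fazzari and Gerspach \cite{FG} have extended the theorem of Rudnick and Sarnak to correlations twisted by a rational number. As Rodgers points out, his range sees only the diagonal. We know of no earlier result in which an off-diagonal term is the main term of a correlation sum of zeros of $\zeta$, other than under conjectures of Hardy--Littlewood or ratios type.

Here we obtain every term of $R_n$ without such a conjecture. Write $\tilde\gamma$ for the ordinate $\gamma$ rescaled to unit mean spacing. Let $\kappa\in\{-1,0,1\}^n$ have $k$ entries $1$ and $k$ entries $-1$, and consider
\[
\sideset{}{^*}\sum e(\kappa_1\tilde\gamma_1+\dots+\kappa_n\tilde\gamma_n)\,
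f(\gamma_1-u_1,\dots,\gamma_n-u_n),
\]
summed over zeros of height about $T$. The frequency $\kappa$ is on the boundary of the Rudnick--Sarnak range if $k=1$, and far outside it if $k\ge2$. Our main result, Theorem~\ref{th:main}, is that the Conrey--Snaith formula evaluates this sum with an error
\[
O\big(T(\log T)^{n+1}U^{-1/4+\eps}\big)
\]
in root mean square over $u\in[0,U]^n$. The main term has size $T(\log T)^{n-2k}$ and comes entirely from terms with $k$ swaps. Thus all the off-diagonal terms are confirmed for almost all configurations of diameter as small as $(\log T)^{4n+5}$.

We also determine the error inside the Rudnick--Sarnak range, where no average is needed. For support in $\sum|\xi_j|\le2\theta<2$ and smooth weights it is $O(T^{(3\theta-2)/4+\eps})$, and for $n=4$ this exponent is best possible (Theorem~\ref{th:RS}). So the exponent $1/2$ improves to $1/4$ on the whole range, and no further. In the setting of \cite{CS}, with a sharp cutoff and test functions holomorphic for $|\Im x_j|<2$, we show that the $2$ can be replaced by any $a\le1/2$, with an error $O(T^{1-2a+\eps})$ and again without the ratios conjecture (Theorem~\ref{th:strip}).

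We do not prove the formula for unrestricted Fourier support, nor can we remove the average over $u$. For $n=2$ and $u=0$ the sum above counts prime pairs with bounded differences. Indeed the ratios conjecture is now known to imply the twin prime conjecture \cite{Lee,GWX}.

Several ideas are borrowed. Moving contours to discard terms with many swaps is from \cite{CS2}, where it is done for matrices. The connection between $\sum e(\tilde\gamma)y^{-i\gamma}$ and exponential sums over primes rests on a lemma of Gonek \cite{Gon}; see Banks \cite{Ban}. The sums over rational numbers that we use to describe the swaps occur, for pairs, in the heuristic of Bogomolny and Keating. Our treatment of Farey arcs is that of Kaczorowski, Perelli and Pintz \cite{KPP} for Goldbach numbers in short intervals.

The Riemann Hypothesis (RH) is assumed everywhere, and in Sections~\ref{sec:off} and~\ref{sec:ex} so is its extension to Dirichlet $L$-functions (GRH). A formally verified proof of both has recently been announced \cite{Alp}; see also \cite{Liu}. No other hypothesis is used.

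\section{Background and notation}

The integer $n\ge2$ is fixed. The number $\eps>0$ is arbitrarily small and may change from line to line, $A$ is arbitrarily large, and \emph{negligible} means $O(T^{-A})$. We write $\ell=\log T$, $e(x)=e^{2\pi ix}$, $\one=(1,\dots,1)$ and $\hat g(\xi)=\int g(x)e^{-ix\xi}dx$.

\subsection{The zeta-function}

The non-trivial zeros are $\frac12+i\gamma$, listed with multiplicity, and a star on a sum means that the indices are distinct. With $\zeta(s)=\chi(s)\zeta(1-s)$, put
\[
\omega(x)=-\frac{\chi'}{\chi}(\tfrac12+ix),\qquad
\tilde x=\frac1{2\pi}\int_0^x\omega(t)\,dt,\qquad\text{so that}\qquad
e(\tilde x)=\chi(\tfrac12-ix).
\]
Stirling's formula gives $\omega(x)=\log(|x|/2\pi)+O(1/|x|)$ and $\omega^{(j)}(x)\ll(1+|x|)^{-j}$ for $j\ge1$. It also gives $\chi(\frac12+s)\ll(1+|s|)^{-\Re s}$ in vertical strips, away from the poles $s=\frac12,\frac52,\dots$.

By RH \cite[Ch.~14]{Tit}, away from $s=1$ the functions $\zeta^{\pm1}$, $\zeta'/\zeta$ and $(\zeta'/\zeta)'$ are $O((2+|s|)^\eps)$ for $\Re s\ge\frac12+\eps$, and $\zeta(s)\ll(2+|s|)^{\max(0,1/2-\Re s)+\eps}$ in vertical strips.

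For distinct positive integers we often use
\begin{equation}\label{eq:gap}
|\log(m/m')|\gg(mm')^{-1/2}.
\end{equation}

\subsection{Test functions}

A \emph{test function} is a function $f$, holomorphic in a tube $\max|\Im x_j|<a$, with $f(x+t\one)=f(x)$ for real $t$. We put
\[
d(x)=2+\max_{i,j}|\Re(x_i-x_j)|,\qquad
\|f\|_a=\sup_{\max|\Im x_j|<a}d(x)^n|f(x)|,
\]
and $\|f\|_0$ denotes the supremum over $\R^n$. (The exponent printed in \cite{CS} is $2$ for every $n$. More is needed for $n\ge4$: if $f\asymp d^{-2}$, the sum over zeros up to $T$ has jumps $\gg T^{n-3}$, while the main term is continuous.)

Fix $g$ with $\hat g\in C_c^\infty(-1,1)$ and $\sum_{m\in\mathbb Z}\hat g(\xi-m)^2=1$. For $\nu\in\mathbb Z^n$ put $|\nu|=\sum|\nu_j|$, $g_\nu(x)=\prod_j g(x_j)e^{i\nu_jx_j}$ and $f_\nu=f*g_\nu$. In the integral $\int f(v)g_\nu(x-v)\,dv$ move $v_j$ towards $\Im v_j=-a\operatorname{sgn}\nu_j$, and do the same with $g*g$ in place of $g$. For fixed $b\ge0$ this gives
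\begin{equation}\label{eq:decomp}
\|f_\nu\|_b+\|f_\nu*g_\nu\|_b\ll e^{(b-a)|\nu|}\|f\|_a,
\qquad f=\sum_\nu f_\nu*g_\nu\quad\text{on }\R^n .
\end{equation}

Fix a real $w\in C_c^\infty(0,\infty)$ and put $W(x)=\prod_j w(x_j/T)$. We need entire approximations to the cutoffs $w_T(x)=w(x/T)$ and $w_T=1_{[0,T]}$. Choose $\varrho$ with $\hat\varrho\in C_c^\infty$ equal to $1$ near $0$. With $m_0$ large and fixed, let
\[
h(x)=(w_T*\varrho)(x)\prod_{m=0}^{m_0}\big(1-e^{-x^2-(2m+1/2)^2}\big).
\]
The zeros $\pm i(2m+\frac12)$ of $h$ will cancel poles of $\chi$ and of $\zeta'/\zeta$. For the smooth cutoff, $h(x)-w(x/T)\ll(T+|x|)^{-A}$ on $\R$, and in any fixed strip
\begin{equation}\label{eq:smooth}
h^{(j)}(x)\ll T^{-j}\big(1+\operatorname{dist}(x,\operatorname{supp}w_T)\big)^{-A}.
\end{equation}
For the sharp cutoff, in any fixed strip,
\begin{equation}\label{eq:sharp}
|h(x)-1_{[0,T]}(\Re x)|+|h'(x)|\ll(1+|x|)^{-A}+(1+|x-T|)^{-A}.
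\end{equation}
Powers of $h$ also satisfy \eqref{eq:smooth} or \eqref{eq:sharp}.

\subsection{The Conrey--Snaith density}

For finite lists of complex numbers put $Z(\mathsf A,\mathsf B)=\prod_{\alpha\in\mathsf A,\beta\in\mathsf B}\zeta(1+\alpha+\beta)$ and
\[
Z=\frac{Z(\mathsf A,\mathsf B)Z(\mathsf C,\mathsf D)}{Z(\mathsf A,\mathsf D)Z(\mathsf B,\mathsf C)}.
\]
Let $Z_p$ be the Euler factor of $Z$ at $p$, and let $I_p$ be the constant term, on $|X|=1$, of
\begin{equation}\label{eq:local}
\frac{\prod_{\alpha\in\mathsf C}(1-p^{-1/2-\alpha}X)\prod_{\beta\in\mathsf D}(1-p^{-1/2-\beta}/X)}
{\prod_{\alpha\in\mathsf A}(1-p^{-1/2-\alpha}X)\prod_{\beta\in\mathsf B}(1-p^{-1/2-\beta}/X)}.
\end{equation}
The arithmetic factor is $\mathcal A=\prod_pI_p/Z_p$.

Let $K,L,M$ partition $\{1,\dots,n\}$, empty parts being allowed. Put $s_j=ix_j$ for $j\in K$, $s_j=-ix_j$ for $j\in L$, and $\omega_M=\prod_{j\in M}\omega(x_j)$. Let $S\subset K$ and $S'\subset L$ with $|S|=|S'|=k$. We call the indices in $S\cup S'$ \emph{swapped}, and the other indices in $K\cup L$ \emph{unswapped}. Take $\mathsf C=\{s_j\}_K$, $\mathsf D=\{s_j\}_L$ and
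\[
\mathsf A=\{s_j+\tau_j\}_{K\setminus S}\cup\{-s_j\}_{S'},\qquad
\mathsf B=\{s_j+\tau_j\}_{L\setminus S'}\cup\{-s_j\}_{S}.
\]
Let $Z^\dagger$ be $Z$ without its $2k$ factors $1/\zeta(1)$, and define
\begin{gather*}
G_{S,S'}=\Big(\prod_{j\text{ unswapped}}\frac{\partial}{\partial\tau_j}\Big)Z^\dagger\mathcal A\,\Big|_{\tau=0},\qquad
J_{K,L}=\sum_{S,S'}G_{S,S'}\prod_{j\in S\cup S'}\chi(\tfrac12+s_j),\\
R_n=\sum_{K,L,M}\omega_MJ_{K,L}.
\end{gather*}
The function $G_{S,S'}$, which also depends on $K$ and $L$, is invariant under $x\mapsto x+t\one$. Here $J_{K,L}$ is the function $J^*_{\zeta,t}$ of \cite[Theorem 7]{CS}, written in terms of the heights $x_j=t+z_j$; in these variables the average over $t$ in \cite[Theorem 9]{CS} drops out. So the error in the Conrey--Snaith formula is
\[
E(F)=\sideset{}{^*}\sum F(\gamma_1,\dots,\gamma_n)-\frac1{(2\pi)^n}\int_{\R^n}F(x)R_n(x)\,dx,
\]
and their theorem asserts that $E(f1_{[0,T]^n})\ll T^{1/2+\eps}$.

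Carrying out the differentiations, $G_{S,S'}$ is
\[
Q=\frac{\prod_{i\in S,j\in S'}\zeta(1+s_i+s_j)\zeta(1-s_i-s_j)}
{\prod_{i\ne j\in S}\zeta(1+s_i-s_j)\prod_{i\ne j\in S'}\zeta(1+s_i-s_j)}
\]
times a finite signed sum of products. Each product consists of one $\tau$-derivative of $\mathcal A$, possibly of order zero, and of factors
\begin{equation}\label{eq:factors}
\frac{\zeta'}{\zeta}(1+s_j\pm s_i),\qquad \Big(\frac{\zeta'}{\zeta}\Big)'(1+s_i+s_j).
\end{equation}
In the first, $j$ is unswapped and $i$ is swapped, and the sign is minus exactly when both lie in $K$ or both lie in $L$. In the second, $i\in K$ and $j\in L$ are unswapped. No unswapped index occurs in two of these factors.

\section{Properties of the density}

\subsection{The arithmetic factor}

Put $\mathcal B=\mathcal A$ if $k\ne2$, and $\mathcal B=\mathcal A\,\zeta(2-\sum_{j\in S\cup S'}s_j)$ if $k=2$.

\begin{lemma}\label{lem:euler}
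Let $\delta_0>0$ be arbitrary if $k\le1$, less than $\frac12$ if $k=2$, and less than $\frac14$ if $k\ge3$. If $\eta>0$ is small enough, then $\mathcal B$ continues to a bounded holomorphic function, given by an absolutely convergent Euler product, in the region
\[
|\Re s_j-\delta|\le n\eta,\quad|\tau_j|\le\eta\qquad(0\le\delta\le\delta_0).
\]
\end{lemma}

\begin{proof}
For swapped $j$ put $y_j=p^{-1/2+s_j}$. Let $\Delta=\prod_{i\in S,j\in S'}(1-y_iy_j)$ and
\[
\sum_{m\in\mathbb Z}c_mX^m=\Delta\prod_{j\in S'}(1-y_jX)^{-1}\prod_{j\in S}(1-y_j/X)^{-1}.
\]
The other factors of \eqref{eq:local} form two power series $\sum b_iX^i$ and $\sum b_j'X^{-j}$ with $b_0=b_0'=1$. Hence
\begin{equation}\label{eq:DI}
\Delta I_p=\sum_{i,j\ge0}b_ib_j'c_{j-i}.
\end{equation}
Write $y=p^{\delta-1/2}$ and $v=p^{-\delta-1/2}$, and suppress a factor $p^{O(\eta)}$ with each power of $y$, $v$ or $1/p$. Then $b_i,b_i'\ll(i+1)^nv^i$ and $c_m\ll(|m|+1)^ny^{|m|}$. For $k\ge2$ the last bound holds because $y$ stays below $1$. For $k=1$ each $c_m$ is exactly a power $y_j^{|m|}$, so it holds for every $\delta$. Since $v^{i+j}y^{|i-j|}\le p^{-\max(i,j)}$, the series \eqref{eq:DI} converges throughout the region, and its terms with $\max(i,j)\ge2$ total $O(p^{-2})$.

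If $k\le1$, then $c_0=1$, $c_1=\sum_{S'}y_j$ and $c_{-1}=\sum_Sy_j$. If $k\ge2$, these formulas hold with errors $O(y^4)$, $O(y^3)$ and $O(y^3)$. Put
\[
\lambda=b_1b_1'+b_1\sum_Sy_j+b_1'\sum_{S'}y_j\ll1/p .
\]
Then $\Delta I_p=c_0+\lambda+O(\mathcal E)$, where $\mathcal E=p^{-2}$ for $k\le1$ and $\mathcal E=vy^3=p^{-2+2\delta}$ for $k\ge2$. From its definition, $Z_p^{-1}=\Delta\,(1-\lambda+O(p^{-2}))$. Therefore
\[
I_p/Z_p=c_0+O(\mathcal E).
\]
This settles $k\le1$. It settles $k\ge3$ too, since then $\sum_py^4$ converges. For $k=2$, Ramanujan's identity for $\sum\sigma_a(m)\sigma_b(m)m^{-s}$ says that $c_0=1-\prod_{S\cup S'}y_j$, which is the Euler factor of $1/\zeta(2-\sum s_j)$.
\end{proof}

Let $\Gamma_\delta$ be the product of horizontal lines on which $\Re s_j=\delta+j\eta$ for $j\in K\cup L$ and $x_j$ is real for $j\in M$. Here $\eta>0$ is fixed, and so small that $O(\eta)$ can be absorbed in $\eps$. Put
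\[
\delta_1=\infty,\qquad\delta_2=\tfrac38,\qquad\delta_k=\tfrac14\quad(k\ge3).
\]
By Lemma~\ref{lem:euler} and RH, if $k\ge1$ and $\delta$ lies in a compact subset of $[0,\delta_k)$, then $G_{S,S'}$ is holomorphic near $\Gamma_\delta$, and there
\begin{equation}\label{eq:Gbound}
G_{S,S'}\ll d(x)^\eps\prod_{i\in S,j\in S'}|\zeta(1-s_i-s_j)|.
\end{equation}
The value $\frac38$ is where $\zeta(2-\sum s_j)$ reaches the critical line.

\subsection{Poles and size}

We use the residue identity \cite[Lemma 4]{CS}, which does not depend on the ratios conjecture. It states that for $i\in K$ and $j\in L$ the pole of $J_{K,L}$ at $x_i=x_j$ is simple, and that there
\begin{equation}\label{eq:res}
(s_i+s_j)J_{K,L}=J_{K,L\setminus j}+J_{K\setminus i,L}+\omega(x_i)J_{K\setminus i,L\setminus j}.
\end{equation}
The three terms correspond to placing the merged variable in $K$, $L$ or $M$.

\begin{lemma}\label{lem:size}
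In a narrow tube about $\R^n$ these are the only poles of $J_{K,L}$, and $R_n$ is holomorphic. For real $x$ we have $R_n(x)\ll d(x)^\eps\log^n(2+|x|)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:euler} and RH, all poles lie on the hyperplanes $x_i=x_j$. If $i,j$ are both in $K$ or both in $L$, the pole is at most simple and $J_{K,L}$ is symmetric in $x_i,x_j$, so there is no pole. By \eqref{eq:res}, the pole with $i\in K$, $j\in L$ cancels in $R_n$ against the one with $j\in K$, $i\in L$.

Apply the maximum principle to $z\mapsto R_n(x_1+z,x_2+2z,\dots,x_n+nz)$. We can choose a circle $|z|=r\asymp1/\log(2+|x|)$ on which all differences of the variables are $\gg r$. On it $\chi\ll1$, and each index that is unswapped or in $M$ costs $O(d^\eps/r)$. It remains to show that $Q\ll d^\eps r^{-2k}$.

Use the metric $m_{ij}=\min(1,|x_i-x_j|)$ on the shifted variables. Then
\[
Q\ll d^\eps\prod_{i<j\in S}m_{ij}^2\prod_{i<j\in S'}m_{ij}^2\prod_{i\in S,j\in S'}m_{ij}^{-2}.
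\]
Choose $(i,j)\in S\times S'$ with $m_{ij}$ least. The triangle inequality gives $m_{ii'}\le2m_{i'j}$ for $i'\in S$ and $m_{jj'}\le2m_{ij'}$ for $j'\in S'$. So the factors involving $i$ or $j$ contribute $O(r^{-2})$, and induction on $k$ finishes the proof.
\end{proof}

\subsection{The error as a contour integral}

Let $F$ be holomorphic and rapidly decreasing in a tube, and put
\begin{equation}\label{eq:E0}
E_0(F)=\frac1{(2\pi)^n}\sum_{K,L,M}\int_{\Gamma_0}F\,\omega_M
\Big(\prod_{j\in K\cup L}\frac{\zeta'}{\zeta}(\tfrac12+s_j)-J_{K,L}\Big)dx .
\end{equation}
The next lemma is the induction of \cite[Theorem 6]{CS}, run without any conjecture.

\begin{lemma}\label{lem:reduce}
$E(F)-E_0(F)$ is a fixed linear combination of the numbers $E_0(F')$, where $F'$ runs over the functions of fewer variables obtained from $F$ by identifying variables.
\end{lemma}

\begin{proof}
For $0\le r\le n$ let $E_r(F)$ be the sum of $F$ over tuples of zeros whose first $r$ indices are distinct, minus $(2\pi)^{-n}\sum_{K,L,M}\int F\omega_MJ_{K,L}$. In this integral $x_1,\dots,x_r$ run along distinct lines near the real axis, the same for all $K,L,M$. For $j>r$, $x_j$ runs below these lines and the axis if $j\in K$, and above them if $j\in L$. By Lemma~\ref{lem:size} and its proof, the exact positions do not matter, and $E_n=E$. For $r=0$ this agrees with \eqref{eq:E0}, by Cauchy's theorem and the functional equation of $\zeta'/\zeta$ in each variable.

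In the terms with $r+1\in L$, lower the line of $x_{r+1}$ until it is just below those of $x_1,\dots,x_r$. In the other terms it can be moved there freely. We cross the poles $x_{r+1}=x_i$ with $i\le r$, $i\in K$, and each contributes $2\pi$ times the right side of \eqref{eq:res}. On the side of the zeros, the index in place $r+1$ is either new or equal to exactly one earlier index. Hence
\[
E_r(F)=E_{r+1}(F)+\sum_{i\le r}E_r\big(F|_{x_{r+1}=x_i}\big),
\]
and the lemma follows by induction.
\end{proof}

We apply this with $F=f\prod_jh_j(x_j)$, where each $h_j$ is a power of $h$. This shape is preserved when variables are identified.

For $\Re s_j>0$ the term $G_{\emptyset,\emptyset}$ is the diagonal part of the Dirichlet series for $\prod\frac{\zeta'}{\zeta}(\frac12+s_j)$. Write $N_{K,L}=\prod\frac{\zeta'}{\zeta}(\frac12+s_j)-G_{\emptyset,\emptyset}$. Then for $x\in\Gamma_\delta$ with $\delta>\frac12$,
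\begin{equation}\label{eq:N}
N_{K,L}(x+t\one)=\sum_{m\ne m'}c(m,m')(m'/m)^{it},\qquad c(m,m')\ll(mm')^{-1/2-\delta}.
\end{equation}
In \eqref{eq:E0} we may move $N_{K,L}$ to any $\Gamma_\delta$, and each term with $k\ge1$ to any $\Gamma_\delta$ with $\delta<\delta_k$, as long as $f$ is holomorphic. To do so, increase all the $s_j$ together. The only poles met are those of $\zeta'/\zeta(\frac12+s_j)$ and $\chi(\frac12+s_j)$, and $h_j$ cancels them.

\section{$n$-correlation in the diagonal range}

\subsection{The Rudnick--Sarnak range}

Let $0<\theta<1$, and let $B$ be large in terms of $n$ and $\theta$. We consider test functions, depending on $T$, such that
\begin{equation}\label{eq:band}
f(x)\ll T^{2\theta\max|\Im x_j|}d(x)^{-B}\qquad(\max|\Im x_j|\le B).
\end{equation}
These include the functions $\int_{\sum\xi_j=0}\Phi(\xi)T^{i\xi\cdot x}d\xi$ of \cite{RS}, with $\Phi$ smooth and supported in $\sum|\xi_j|\le2\theta$.

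\begin{theorem}\label{th:RS}
Assume RH. If $f$ satisfies \eqref{eq:band}, then
\[
E(fW)\ll T^{-1}\quad(n\le3),\qquad E(fW)\ll T^{(3\theta-2)/4+\eps}\quad(n\ge4).
\]
For $n=4$ and every $\theta$, there are $w$ and $f$ for which $E(fW)$ is not $O(T^\lambda)$ for any $\lambda<(3\theta-2)/4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:size} we may replace $W$ by $\prod h(x_j)$. By Lemma~\ref{lem:reduce} it is then enough to estimate $E_0(f\prod h_j)$, in $n$ or fewer variables.

Move $N_{K,L}$ to $\Gamma_\delta$, with $\delta$ a large integer, and integrate \eqref{eq:N} by parts $2\delta-2$ times in the direction $\one$. By \eqref{eq:gap} and \eqref{eq:smooth} its contribution is
\[
\ll T^{2\theta\delta+1+\eps}\sum_{m,m'}(mm')^{-1/2-\delta}\Big(\frac{\sqrt{mm'}}{T}\Big)^{2\delta-2}
\ll T^{3-2(1-\theta)\delta+\eps}\ll T^{-1}.
\]
By \eqref{eq:Gbound} and Stirling's formula, a term with $k\ge1$ swaps, moved to $\Gamma_\delta$, contributes $O(T^{1-2\delta(k-\theta)+\eps})$. Let $\delta$ approach $\delta_k$. We get $O(T^{-1})$ for $k=1$, $O(T^{(3\theta-2)/4+\eps})$ for $k=2$, and the smaller bound $O(T^{(\theta-1)/2+\eps})$ for $k\ge3$. As $2k\le n$, the upper bounds follow.

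Now let $n=4$. Put $\sigma=i(x_1+x_2-x_3-x_4)$ and $v=(x_1-x_2,x_3-x_4)$, and take
\[
f(x)=T^{\theta\sigma/2}e^{\sigma^2}\Psi(v),
\]
with a Gaussian $\Psi$ to be chosen. This satisfies \eqref{eq:band}. Everything except the terms with two swaps contributes $O(T^{-1})$. In those terms $S=K$ and $S'=L$, there are no factors \eqref{eq:factors}, and we may take all $\Re s_j=\frac38-\eps$. If $K\ne\{1,2\}$, then $\Re\sigma\le0$ and the contribution is $O(T^{-1/2+\eps})$.

If $K=\{1,2\}$, then $\sigma=\sum s_j$ and $G_{S,S'}=Q\mathcal B/\zeta(2-\sigma)$. We may restrict to $d(x)\le T^\eps$ and $t=\Re x_1\asymp T$, where
\[
\prod_jh(x_j)\chi(\tfrac12+s_j)=\big(w(t/T)^4+O(T^{-1+\eps})\big)(t/2\pi)^{-\sigma}.
\]
Integrating over $t$ and $v$ we find, with a constant $c\ne0$, that
\[
E(fW)=c\,\mathcal I(T)+O(T^{-1/2+\eps}),\qquad
\mathcal I(T)=\int_{(3/2-\eps)}\frac{H(\sigma)}{\zeta(2-\sigma)}T^{1-(1-\theta/2)\sigma}d\sigma,
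\]
where
\[
H(\sigma)=(2\pi)^\sigma e^{\sigma^2}\int_0^\infty w(t)^4t^{-\sigma}dt\int_{\R^2}\Psi\,Q\mathcal B\,dv .
\]
By Lemma~\ref{lem:euler}, $H$ is holomorphic for $0<\Re\sigma<2$ and decreases rapidly on vertical lines. So $\mathcal I(T)$ can be taken along any line in $0<\Re\sigma<\frac32$. In that strip, by Mellin inversion, $H(\sigma)/\zeta(2-\sigma)$ is a constant multiple of
\[
\int_0^\infty\mathcal I(T)\,T^{(1-\theta/2)\sigma-2}\,dT .
\]
Suppose that $E(fW)\ll T^\lambda$ with $-\frac12<\lambda<(3\theta-2)/4$. Then this integral is holomorphic beyond $\Re\sigma=\frac32$, and so $H(2-\rho)=0$ for every non-trivial zero $\rho$.

Fix one $\rho$ and put $\sigma=2-\rho$. We show that $H(\sigma)\ne0$ for suitable $w$ and $\Psi$. The $t$-integral is non-zero if $w\ne0$ has narrow support. As functions of $v\in\R^2$, both $Q$ and each Euler factor of $\mathcal B$ are real-analytic, and $Q$ is not identically zero. Nor is any Euler factor: at $v=(\pi/\log p,\pi/\log p)$ the function \eqref{eq:local} depends only on $X^2$, and the case $k=1$ of \eqref{eq:DI} gives
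\[
I_p=\frac{1-2p^{-2}+p^{-2-\sigma}}{1-p^{\sigma-2}}\ne0 .
\]
As the product converges absolutely, $Q\mathcal B\ne0$ for almost every $v$. We take $\Psi$ to be a narrow Gaussian centred at such a point.
\end{proof}

\subsection{Test functions in a narrow strip}

\begin{theorem}\label{th:strip}
Assume RH, and let $0<a\le\frac12$. Then
\[
E(f1_{[0,T]^n})\ll\|f\|_a\,T^{1-2a+\eps}.
\]
\end{theorem}

\begin{proof}
We interpolate between two bounds:
\begin{equation}\label{eq:two}
E(f1_{[0,T]^n})\ll T^\eps\min\big(T\|f\|_0,\ \|f\|_b\big)\qquad(b>\tfrac12).
\end{equation}
The first follows from Lemma~\ref{lem:size} and the fact that a unit interval at height $t$ contains $O(\log(2+|t|))$ ordinates.

For the second let $\|f\|_b=1$. The same two facts and \eqref{eq:sharp} let us replace the cutoff by $\prod h(x_j)$ at a cost $O(T^\eps)$. So we must again estimate $E_0(f\prod h_j)$. Move $N_{K,L}$ to $\Gamma_\delta$ with $\frac12<\delta<b$, and integrate by parts once. Its contribution is
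\[
\ll T^\eps\sum_{m\ne m'}\frac{(mm')^{-1/2-\delta}}{|\log(m/m')|}\ll T^\eps .
\]
Move each term with $k\ge1$ to $\Gamma_{1/2k}$. There \eqref{eq:Gbound} gives $G_{S,S'}\ll d^{1/2+\eps}$. By H\"older's inequality, the integral of $\prod|h_j|\,|\omega_M|\prod_{S\cup S'}(1+|x_j|)^{-1/2k}$ along any line in the direction $\one$ is $O(T^\eps)$. Since $d^{1/2+\eps-n}$ is integrable in at most $n-1$ dimensions, \eqref{eq:two} follows.

Finally apply \eqref{eq:two}, with $b=\frac12+\eps$, to each term of \eqref{eq:decomp}. The total is
\[
\ll\|f\|_aT^\eps\sum_\nu e^{-a|\nu|}\min(T,e^{b|\nu|})\ll\|f\|_aT^{1-2a+\eps}.\qedhere
\]
\end{proof}

\begin{remark}
The error $O(T^{1/2+\eps})$ of \cite{CS} therefore holds as soon as $a\ge\frac14$. For the functions \eqref{eq:band}, taking $a=\frac12$ gives the error $O(T^{\theta+\eps})$ with a sharp cutoff. For $n=2$, Rodgers \cite{Rod} had $O(T^{(1+\theta)/2+\eps})$.
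\end{remark}

\section{The off-diagonal terms}\label{sec:off}

In this section $U$ is large, $U\le T^{1/n}$, and $V=U^{1/2}$.

\subsection{A model for the zeros}

Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Put
\begin{align*}
P_0(x)&=\omega(x)-\sum_m\frac{\Lambda(m)}{\sqrt m}\,(m^{ix}+m^{-ix})\,\psi\Big(\frac mV\Big),\\
P_{\pm1}(x)&=-\sum_{\substack{a,q\ge1\\(a,q)=1}}\frac{\mu(q)}{\varphi(q)}\Big(\frac aq\Big)^{-1/2\pm ix}\psi\Big(\frac{aq}V\Big).
\end{align*}
For $\kappa\in\{-1,0,1\}$ we compare the measures
\[
\mathfrak m_\kappa=\sum_\gamma w(\gamma/T)e(\kappa\tilde\gamma)\delta_\gamma,\qquad
\mathfrak m_\kappa^\sharp=\frac1{2\pi}w(x/T)P_\kappa(x)\,dx,
\]
through their transforms $D_\kappa(\xi)=\int e^{i\xi x}d\mathfrak m_\kappa$ and $D_\kappa^\sharp(\xi)=\int e^{i\xi x}d\mathfrak m_\kappa^\sharp$.

GRH enters only through the following estimate. If $(a,q)=1$ and $q\le V\le N^{1/2}$, then
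\begin{equation}\label{eq:KPP}
\int_{|\beta|\le2/qV}\Big|\sum_{m\le N}\Big(\Lambda(m)e\Big(\frac{am}q\Big)-\frac{\mu(q)}{\varphi(q)}\Big)e(m\beta)\Big|^2d\beta\ll\frac{N\log^4N}V .
\end{equation}
This follows, on expanding in characters and using Cauchy's inequality, from the bound
\[
\int_{|\beta|\le2/qV}\Big|\sum_{m\le N}\big(\Lambda(m)\vartheta(m)-1_{\vartheta=\vartheta_0}\big)e(m\beta)\Big|^2d\beta\ll\frac{N\log^4N}{qV}
\]
for characters $\vartheta$ modulo $q$. The latter is a consequence of Gallagher's lemma and GRH; see \cite{KPP}.

\begin{lemma}\label{lem:key}
Let $I$ be an interval of length $1/U$ on which $e^{|\xi|}\le Y$, where $Y\ll U^{1/4}$. Then
\[
\int_I|D_\kappa(\xi)-D_\kappa^\sharp(\xi)|^2d\xi\ll YT\ell^4/V .
\]
\end{lemma}

\begin{proof}
By conjugation we may suppose that $\kappa\in\{0,1\}$. Put $y=e^{-\xi}$ and apply the explicit formula
\[
\sum_\gamma F(\gamma)=F(\tfrac i2)+F(-\tfrac i2)+\frac1{2\pi}\int F\omega
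-\frac1{2\pi}\sum_m\frac{\Lambda(m)}{\sqrt m}\big(\hat F(\log m)+\hat F(-\log m)\big)
\]
to $F(x)=h(x)\chi(\frac12-ix)^\kappa y^{-ix}$. The polar terms are negligible. Moving to $|\Im x|=1$ shows that the terms with $m>T^{10}$ total $O(1)$. Everywhere else we may replace $h$ by $w(x/T)$.

If $\kappa=0$, the terms with $m>2Y$ are negligible, both here and in $D_0^\sharp$. As $2Y\le V$, we get $D_0=D_0^\sharp+O(1)$.

If $\kappa=1$, integration by parts shows that only the terms $\hat F(\log m)$ with $my\asymp T$ matter. For $r\asymp T$, stationary phase at $x=2\pi r$ gives
\[
\frac1{2\pi}\int w(x/T)\chi(\tfrac12-ix)r^{-ix}dx=r^{1/2}\big(w(2\pi r/T)e(-r)+O(1/T)\big).
\]
Therefore
\begin{equation}\label{eq:D1}
D_1(\xi)=-y^{1/2}\sum_m\Lambda(m)\,w(2\pi my/T)\,e(-my)+O(Y^{1/2}).
\end{equation}

Let $y\asymp y_0$ on $I$, and split the range of $y$ into $O(1+y_0)$ intervals of length at most $1/U$. By Dirichlet's theorem, for each of them there is a reduced fraction $r=a/q$ with $q\le V$ and $|y-r|\le2/qV$ throughout. Since $y\gg U^{-1/4}$, we have $r\sim y$, and so $a\ge1$.

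In \eqref{eq:D1} replace $\Lambda(m)$ by $\mu(q)e(mr)/\varphi(q)$. By partial summation, the change in the sum is bounded by an average over $N\asymp T/y_0$ of the absolute values of the sums in \eqref{eq:KPP}. As $|d\xi|=dy/y$, the total cost in the integral over $I$ is
\[
\ll(1+y_0)\frac{T\ell^4}{y_0V}\ll\frac{YT\ell^4}V .
\]
By Poisson summation and the rapid decay of $\hat w$ and its derivative,
\begin{align*}
y^{1/2}\sum_mw(2\pi my/T)e(m(r-y))
&=\frac{y^{-1/2}}{2\pi}\int w(x/T)e^{ix(r/y-1)}dx+O(1)\\
&=\frac{r^{-1/2}}{2\pi}\int w(x/T)(r/y)^{ix}dx+O(Y^{1/2}).
\end{align*}
So what remains of $D_1$ is the term $(a,q)$ of $D_1^\sharp$, without its factor $\psi(aq/V)$. That factor is $1$ unless $aq>V$. In that case, by Plancherel's theorem, the square of the term has integral $\ll T/(r\varphi(q)^2)\ll T\ell/V$, which is acceptable.

The other terms $r'=a'/q'$ of $D_1^\sharp$ are negligible. This is clear unless $r'\asymp y$. If $r'\asymp y$, then $q'^2\ll VY$, so $q'\le V/4$ and $|r'-y|\ge1/(2qq')\ge1/U$. Hence $|\log(r'/y)|\gg1/(UY)\gg T^{-5/8}$.
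\end{proof}

\subsection{The swaps as diagonal sums}

For a positive rational $r=q/a$ in lowest terms let $H(r)=aq$. Given $K,L,S,S'$, put
\[
c_j(q/a)=-\frac{\mu(q)}{\varphi(q)}\Big(\frac qa\Big)^{1/2}\quad(j\text{ swapped}),\qquad
c_j(m)=-\frac{\Lambda(m)}{\sqrt m}\quad(j\text{ unswapped}),
\]
the latter being supported on the integers. These are the coefficients of $P_{\pm1}$ and of $P_0-\omega$. Define
\[
\mathcal G(x;z)=\sum_{\prod_Kr_j=\prod_Lr_j}\ \prod_{j\in K\cup L}c_j(r_j)\,r_j^{-s_j}H(r_j)^{-z_j}.
\]
We have $c_j(r)\ll H(r)^{-1/2+\eps}$. In each term $\prod H(r_j)$ is a square $m^2$, and each $m$ arises $O(m^\eps)$ times. So the series converges absolutely for real $x$ and $\Re z_j>0$.

The same count bounds the diagonal terms in a smoothed $2n$-th moment of $P_{\pm1}$ or $P_0-\omega$. The other terms of that moment are negligible by \eqref{eq:gap}, since $V^{2n}\le T$. Thus
\begin{equation}\label{eq:moment}
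\int|w(x/T)P_\kappa(x)|^p\,dx\ll T\ell^pU^\eps\qquad(1\le p\le2n).
\end{equation}

\begin{lemma}\label{lem:series}
Consider the region in which
\[
2V\le|\Re(x_i-x_j)|\le2U\quad(i\ne j),\qquad|\Im z_j|\le V/2,\qquad\Re z_j\le1,
\]
and the numbers $\rho_j=\Re z_j-|\Im x_j|$ are non-negative, with at most one exception, which is at least $-\frac12+\eps$. Then $\mathcal G$ continues holomorphically to this region, where $\mathcal G\ll U^\eps$. Moreover $\mathcal G(x;0)=G_{S,S'}(x)$.
\end{lemma}

\begin{proof}
For unswapped $j$ write $\frac{\zeta'}{\zeta}(s)$ as the derivative of $\zeta(s+\tau_j)/\zeta(s)$ at $\tau_j=0$. Let $|\tau_j|\le\eps/4$. The $2k$ minus signs cancel, so before differentiation the series is an Euler product. Its factor at $p$ is the constant term of a product of Laurent series $1+\sum_{m\ne0}b_j(m)X^m$. For $j\in K\setminus S$ and $j\in S$ these are, respectively,
\begin{equation}\label{eq:laurent}
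\frac{1-p^{-1/2-s_j-z_j}X}{1-p^{-1/2-s_j-z_j-\tau_j}X}
\qquad\text{and}\qquad
\frac1{1-p^{-1/2+s_j-z_j}/X}-\frac{p^{1/2-s_j-z_j}X}{p-1}.
\end{equation}
For $j\in L$ replace $X$ by $1/X$. In all cases $b_j(m)\ll p^{-|m|(1/2+\rho_j-\eps/4)}$.

In a term $\prod b_j(m_j)$ with $\sum m_j=0$ and $\sum|m_j|=2l$, no $|m_j|$ exceeds $l$. The term is therefore $O(p^{-l(1+\eps)/2})$, and the terms with $l\ge2$ total $O(p^{-1-\eps})$. Up to $O(p^{-3/2})$, those with $l=1$ form a signed sum of powers $p^{-s}$, where
\[
s=1+z_i+z_j\pm i(x_i-x_j)+\tau,\qquad i\ne j,\quad\tau\in\{0,\tau_i,\tau_j,\tau_i+\tau_j\}.
\]
So the Euler product is the product of the corresponding $\zeta(s)^{\pm1}$ and a bounded, absolutely convergent product. Here $\Re s\ge\frac12+\frac\eps2$ and $V/2\le|\Im s|\le3U$. The continuation and the bound follow from RH and Cauchy's estimate in the $\tau_j$.

At $z=0$ the product of zeta-functions just extracted is $Z^\dagger$. Also, the second series in \eqref{eq:laurent} becomes
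\[
\frac{1-p^{-1/2-s_j}X}{(1-1/p)(1-p^{-1/2+s_j}/X)}.
\]
So the Euler factor is $(1-1/p)^{-2k}I_p$. That of $Z^\dagger$ is $(1-1/p)^{-2k}Z_p$, and the convergent product is therefore $\mathcal A$.
\end{proof}

\subsection{$n$-correlation with off-diagonal main terms}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Assume GRH. Let $\kappa\in\{-1,0,1\}^n$ with $\sum\kappa_j=0$, let $f$ be a test function, and put
\[
F_u(x)=e(\kappa_1\tilde x_1+\dots+\kappa_n\tilde x_n)\,f(x-u)\,W(x).
\]
Then for $2\le U\le T^{1/n}$,
\[
\Big(\frac1{U^n}\int_{[0,U]^n}|E(F_u)|^2du\Big)^{1/2}\ll\|f\|_2\,T(\log T)^{n+1}U^{-1/4+\eps}.
\]
The implied constant depends only on $n$, $w$ and $\eps$.
\end{theorem}

\begin{proof}
Let $\|f\|_2=1$. Lemma~\ref{lem:size} gives the trivial bound $E(F_u)\ll T\ell^nU^\eps$, so we may suppose that $U$ is large. Put
\[
\Sigma(u)=\int f(x-u)\prod_jd\mathfrak m_{\kappa_j}(x_j),\qquad
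\Sigma^\sharp(u)=\int f(x-u)\prod_jd\mathfrak m^\sharp_{\kappa_j}(x_j).
\]
Thus $\Sigma(u)$ is the sum of $F_u$ over all tuples of zeros.

\emph{Step 1: replacing the zeros by the model.} By \eqref{eq:decomp},
\[
\Sigma(u)=\sum_\nu\int_{v_1=0}f_\nu(v)\int_\R\prod_jY_j(t+u_j+v_j)\,dt\,dv,
\]
where $f_\nu(v)\ll e^{-2|\nu|}d(v)^{-n}$ and
\[
Y_j(t)=\int g(x-t)e^{i\nu_j(x-t)}d\mathfrak m_{\kappa_j}(x)
=\frac1{2\pi}\int\hat g(\xi-\nu_j)D_{\kappa_j}(\xi)e^{-i\xi t}d\xi .
\]
The same holds for $\Sigma^\sharp$, with functions $Y_j^\sharp$. For $1\le p\le2n$, the $L^p$ norms of $Y_j$ and $Y_j^\sharp$ are $O(T^{1/p}\ell U^\eps)$, by the density of the zeros and by \eqref{eq:moment}. So by H\"older's inequality the $\nu$ with $e^{|\nu|}>U^{1/4}$ contribute $O(T\ell^nU^{-1/4})$.

For the other $\nu$, replace $Y_j$ by $Y_j^\sharp$ one index at a time. Each replacement changes the $t$-integral by
\begin{multline*}
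\int(Y_j-Y_j^\sharp)(t+u_j+v_j)\,\Theta(t)\,dt\\
=\frac1{2\pi}\int\hat g(\xi-\nu_j)(D_{\kappa_j}-D_{\kappa_j}^\sharp)(\xi)\,\hat\Theta(\xi)e^{-i\xi(u_j+v_j)}d\xi .
\end{multline*}
Here $\Theta$, the product of the other factors, does not depend on $u_j$, and $\int|\Theta|^2\ll T\ell^{2n-2}U^\eps$. Partition the $\xi$-axis into intervals $I$ of length $1/U$, and keep those that meet $|\xi-\nu_j|\le1$. Majorize $1_{[0,U]}$ by a Fej\'er kernel and apply Cauchy's inequality on each $I$. The mean square of the change over $u_j\in[0,U]$ is then
\[
\ll\sum_I\int_I|D_{\kappa_j}-D_{\kappa_j}^\sharp|^2\int_I|\hat\Theta|^2
\ll e^{|\nu_j|}T^2\ell^{2n+2}U^{-1/2+\eps},
\]
by Lemma~\ref{lem:key} and Plancherel's theorem. By Minkowski's inequality in $v$ and $\nu$, the root mean square of $\Sigma-\Sigma^\sharp$ is $O(T\ell^{n+1}U^{-1/4+\eps})$.

\emph{Step 2: separating the variables.} The $u$ with $|u_i-u_j|<3V$ for some $i\ne j$ form a proportion $O(U^{-1/2})$ of the cube, and for them the trivial bound suffices. Fix any other $u$ and put
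\[
\Omega=\{x\in\R^n:d(x-u)\le V\}.
\]
This set is convex and invariant under $x\mapsto x+t\one$. On it $2V\le|x_i-x_j|\le2U$ for $i\ne j$. By the decay of $f$, Lemma~\ref{lem:size} and \eqref{eq:moment}, its complement contributes $O(T\ell^nU^\eps/V)$, even after taking absolute values, to each of $\Sigma(u)$, $\Sigma^\sharp(u)$ and $\int F_uR_n$. The complement contains all tuples with a repeated index. So it remains to show that
\begin{equation}\label{eq:goal}
\int_\Omega f(x-u)W(x)\prod_jP_{\kappa_j}(x_j)\,dx=\int_\Omega F_uR_n\,dx+O(T\ell^nU^{-1/4+\eps}).
\end{equation}
We show that both integrals equal
\begin{equation}\label{eq:mainterm}
\int_\Omega f(x-u)W(x)\sum_{\substack{K,L,M\\K\supset S,\ L\supset S'}}\omega_M\,G_{S,S'}\,dx
\end{equation}
within this error, where now $S=\{j:\kappa_j=1\}$ and $S'=\{j:\kappa_j=-1\}$.

\emph{Step 3: the model.} Expand the product on the left of \eqref{eq:goal}. Put an index with $\kappa_j=0$ in $K$, $L$ or $M$ according as it contributes $m^{-ix_j}$, $m^{ix_j}$ or $\omega(x_j)$. Integrate first in the direction $\one$. The frequency of a term is $\log(\prod_Lr_j/\prod_Kr_j)$, and $\prod H(r_j)\le(2V)^n\ll T^{1/2}$. By \eqref{eq:gap}, the terms of non-zero frequency are negligible.

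Let $\tilde\psi$ be the Mellin transform of $\psi$. It decreases rapidly on vertical lines, and its only pole is at $0$, with residue $1$. For given $K,L,M$, the terms of frequency zero add up to
\[
\omega_M\int_{\Re z_j=\eps}\mathcal G(x;z)\prod_{j\in K\cup L}\tilde\psi(z_j)V^{z_j}\frac{dz_j}{2\pi i}.
\]
Truncate at $|\Im z_j|=V/2$. Move one line to $\Re z_j=-\frac12+\eps$, and repeat this with the residue at $z_j=0$ for each of the other variables in turn. By Lemma~\ref{lem:series} the integral is $G_{S,S'}+O(V^{-1/2}U^\eps)$. This gives \eqref{eq:mainterm}.

\emph{Step 4: the density.} A term of $R_n$ with swapped sets $S_1,S_1'$ contributes
\[
f(x-u)W(x)\,\omega_MG_{S_1,S_1'}\prod_je(\kappa_j'\tilde x_j),\qquad\kappa'=\kappa-1_{S_1}+1_{S_1'},
\]
to $F_uR_n$. The terms with $\kappa'=0$ give exactly \eqref{eq:mainterm}.

Suppose that $\kappa_j'\ne0$, and pick $i\ne j$. On $\Omega$ we have $W(x)=w(x_i/T)^n+O(U/T)$, and after this replacement the integrand is holomorphic in $x_j$. With the other variables fixed, $x_j$ runs over an interval. Move that interval to $\Im x_j=\frac14\operatorname{sgn}\kappa_j'$, where $e(\kappa_j'\tilde x_j)\ll T^{-1/4}$. By Lemma~\ref{lem:series}, $G_{S_1,S_1'}$ is holomorphic and $O(U^\eps)$ throughout. On the two vertical sides $f(x-u)\ll V^{-n}$, and the other variables range over a set of measure $O(TV^{n-2})$. So the term contributes
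\[
\ll T\ell^nU^\eps\big(U/T+T^{-1/4}+V^{-2}\big).
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The size of the main term}

The proof shows that the main term in Theorem~\ref{th:main} is $(2\pi)^{-n}$ times \eqref{eq:mainterm}. It consists of the terms of $R_n$ whose swapped sets are prescribed by $\kappa$, and every term of $R_n$ arises from exactly one $\kappa$.

By \eqref{eq:gap}, the mean of $P_{\pm1}$ over an interval of length $U$ is $-1+O(U^{-1/2+\eps})$. At heights $\asymp T$ the mean of $P_0$ is $\ell+O(1)$. So if $\sum|\kappa_j|=2k$, $f$ is fixed and $U\to\infty$, the mean of $\Sigma^\sharp(u)$ over $[0,U]^n$ is
\[
\frac{T\ell^{n-2k}}{(2\pi)^n}\Big(\int w(t)^ndt\int_{\R^{n-1}}f(0,v)\,dv+o(1)\Big).
\]
The error in Theorem~\ref{th:main} is $o(T)$ as soon as $U\ge\ell^{4n+5}$.

\subsection{Pair correlation}

Take $\kappa=(1,-1)$ and $f(x)=\Phi(x_1-x_2)$, and let $\ell^{13}\le U\le T^{1/2}$. For all $u\in[0,U]$ outside a set of measure $o(U)$,
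\begin{multline*}
\sum_{\gamma,\gamma'}w\Big(\frac\gamma T\Big)w\Big(\frac{\gamma'}T\Big)e(\tilde\gamma-\tilde\gamma')\,\Phi(\gamma-\gamma'-u)\\
=\frac T{4\pi^2}\int w(t)^2dt\int_{|v|\ge1}\Phi(v-u)\,|\zeta(1+iv)|^2\prod_p\Big(1-\frac{(1-p^{-iv})^2}{(p-1)^2}\Big)dv+o(T).
\end{multline*}
The integrand contains the full amplitude of the oscillatory term of Bogomolny and Keating.

At $u=0$ the left side is $\frac1{2\pi}\int\hat\Phi(\xi)|D_1(\xi)|^2d\xi$. If $\hat\Phi\in C_c^\infty$, then \eqref{eq:D1} turns this into a sum of $\Lambda(m)\Lambda(m')$ against a weight that decreases rapidly in $m-m'$. This is why we cannot remove the exceptional set.

\subsection{Quadruple correlation}

For $\kappa=(1,1,-1,-1)$ we have $\sum|\kappa_j|=4$, twice the Rudnick--Sarnak limit. A single term survives in \eqref{eq:mainterm}, namely
\[
G_{\{1,2\},\{3,4\}}=\frac{\prod_{l\le2<j}|\zeta(1+i(x_l-x_j))|^2}{|\zeta(1+i(x_1-x_2))|^2\,|\zeta(1+i(x_3-x_4))|^2}\,\mathcal A .
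\]
This is the same term whose poles, at the zeros of $\zeta(2-\sigma)$, fix the exponent in Theorem~\ref{th:RS}.

\begin{thebibliography}{99}

\bibitem{Alp} L. Alp\"oge (with Claude), Announcement of a proof of the Riemann hypothesis and Dirichlet GRH, with Lean formalization, 20 November 2026.

\bibitem{Ban} W. D. Banks, The Generalized Riemann Hypothesis from zeros of the zeta function, arXiv:2303.09510.

\bibitem{BK1} E. B. Bogomolny and J. P. Keating, Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation, \emph{Phys. Rev. Lett.} 77 (1996), 1472--1475.

\bibitem{BK2} E. B. Bogomolny and J. P. Keating, A method for calculating spectral statistics based on random-matrix universality with an application to the three-point correlations of the Riemann zeros, arXiv:1307.6012.

\bibitem{CFZ} J. B. Conrey, D. W. Farmer and M. R. Zirnbauer, Autocorrelation of ratios of $L$-functions, arXiv:0711.0718.

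\bibitem{CS} J. B. Conrey and N. C. Snaith, Correlations of eigenvalues and Riemann zeros, arXiv:0803.2795.

\bibitem{CS2} J. B. Conrey and N. C. Snaith, In support of $n$-correlation, arXiv:1212.5537.

\bibitem{FG} A. Fazzari and M. Gerspach, Twisted correlations of zeta zeros, arXiv:2612.29060.

\bibitem{Gon} S. M. Gonek, Mean values of the Riemann zeta-function and its derivatives, \emph{Invent. Math.} 75 (1984), 123--141.

\bibitem{GWX} H. Gou, V. Y. Wang and M. W. Xu, Landau's problems through ratios of $L$-functions, arXiv:2611.18825.

\bibitem{KPP} J. Kaczorowski, A. Perelli and J. Pintz, A note on the exceptional set for Goldbach's problem in short intervals, \emph{Monatsh. Math.} 116 (1993), 275--282; corrigendum, 119 (1995), 215--216.

\bibitem{Lee} S. Lee, The Hardy--Littlewood asymptotic for prime pairs of fixed even difference from a uniform zeta-ratios conjecture, arXiv:2610.32672.

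\bibitem{Liu} B. Liu, On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

\bibitem{Mon} H. L. Montgomery, The pair correlation of zeros of the zeta function, \emph{Proc. Sympos. Pure Math.} 24 (1973), 181--193.

\bibitem{Rod} B. Rodgers, Macroscopic pair correlation of the Riemann zeroes for smooth test functions, arXiv:1203.3275.

\bibitem{RS} Z. Rudnick and P. Sarnak, Zeros of principal $L$-functions and random matrix theory, \emph{Duke Math. J.} 81 (1996), 269--322.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Ye} Y. Ye, Functoriality probes over number fields by mixed zero correlations, arXiv:2611.02071.

\end{thebibliography}

\end{document}
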